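\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bo}{{\partial_0 b}}
\newcommand{\bl}{{\partial_1 b}}
\newcommand{\co}{{\partial_0 c}}
\newcommand{\cl}{{\partial_1 c}}
\newcommand{\cz}{{\partial_2 c}}
\newcommand{\wt}{\widetilde}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\Hilb}{{\bf Hilb}}
\newcommand{\Hol}{{\mathrm{Hol}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\ad}{{\mathrm{ad}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Presheaves of group duals and Hilbert gerbes:\\ a short proof of the embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A presheaf of Doplicher-Roberts categories over a connected poset $\Delta$ need not admit a compatible family of fibre functors.
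By a theorem of Vasselli, its sections can still be realized as Hilbert gerbes, twisted by a non-abelian cocycle that the presheaf determines.
We give a short proof.
Pulling back to the universal cover of $\Delta$ produces a single tensor category with an action of $\pi_1(\Delta)$, whose fixed points are the sections.
The symmetries of one fibre functor on this category form an extension of the holonomy group by a compact group.
Sections give representations of this extension, and the cocycle is a lift to it of the transition functions of the cover.
The argument does not require the restriction functors to be invertible.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec.intro}

In algebraic quantum field theory the charges of a system form a symmetric tensor $C^*$-category with conjugates, a \emph{DR-category}.
Doplicher and Roberts proved that such a category consists of representations of a compact group \cite{DR89}.
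On a curved spacetime the charges may feel the topology \cite{BR08}.
They then appear as the sections of a presheaf $\mS$ of DR-categories over a poset $\Delta$ of regions \cite{VasQFT},
and one looks for a geometric object to take the place of the compact group.

If the fibres of $\mS$ can be realized in Hilbert spaces compatibly with restriction, this object is a group bundle,
but such a realization may fail to exist or to be unique \cite{Vas15}.
The general answer is Vasselli's embedding theorem \cite[Theorem 5.3]{Vas19}:
$\mS$ determines a 2--group ${}^2G$ and a non-abelian cocycle $q$, and its category of sections $\wt\mS$ embeds in the category $\Hilb_q(\Delta)$ of Hilbert gerbes associated to $q$.

The proof in \cite{Vas19}, the only one known to us, first uses a result of \cite{Vas15} to replace $\mS$ by a presheaf with invertible restrictions.
It then chooses a fibre functor at every point and a natural transformation for every inclusion, and composes these along paths.
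The gerbe relations, the compatibility with arrows and the independence of the choices are checked by computing with these composites.

We use one category and one functor instead.
Let $T$ be the category of sections of $\mS$ over the universal cover of $\Delta$.
All the functors $T \to \Hilb$ coming from fibres of $\mS$ are isomorphic.
The symmetries of any one of them therefore form a group extension
\[
1 \to G \to N \to Q \to 1 \ ,
\]
where $Q$ is the image of $\pi_1(\Delta)$ in the automorphisms of $T$.
What remains is elementary group theory.
The cocycle is a lift from $Q$ to $N$, the gerbe relations are identities of $N$ read in a representation, and uniqueness holds because two lifts differ by elements of $G$.
The only outside result needed is Doplicher-Roberts duality for a single category, which is the case where $\Delta$ is a point.
In particular the reduction to invertible restrictions disappears.
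This is also a gain in scope, since that reduction can lead out of the class of DR-presheaves (Example \ref{ex.conj}).

Several ingredients are borrowed.
The group $N$ is the one of \cite[\S 5.2]{Vas19}, formed here for $T$ in place of a fibre.
Treating fibre functors as base points is basic to Tannakian theory \cite{DM82}, and is done for diagrams of Tannakian categories in \cite{BK24}.
The link between group actions on such categories and group extensions is standard, see \cite{ES21} and \cite[Appendix A]{JT25}.
Lifting a cocycle through an extension is Schreier's method, see \cite{BBF05}, and our model of the universal cover is that of \cite[\S 1]{Qui73}.
Our contribution is the passage to $T$, with Lemma \ref{lem.local}, and the resulting argument.

\

Section \ref{sec.A} collects the definitions and states the results of Doplicher and Roberts that we use.

Section \ref{sec.D} constructs ${}^2G$ and $q$ and proves the embedding theorem, Theorem \ref{thm.main}.
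Uniqueness means that the pair $({}^2G,q)$ is independent of all choices.
This is also what is proved in \cite{Vas19}, and Remark \ref{rem.unique} shows that the mere existence of an embedding does not determine the pair.

\section{Background notions}
\label{sec.A}

The terminology is that of \cite{RR06,Vas19}.
As in \cite{Vas19}, the poset $\Delta$ is assumed to be connected.

\subsection{Posets and non-abelian cocycles}
\label{sec.A1}

\paragraph{Simplices.}
A 1--simplex $b \in \Sigma_1(\Delta)$ is a triple $(\bo,\bl;|b|)$ with $\bo,\bl \leq |b|$.
It runs from $\bl$ to $\bo$, and its opposite is $\bar b := (\bl,\bo;|b|)$.
For $o \leq \omega$ we abbreviate $(\omega,o;\omega)$ to $\omega o$.
A 2--simplex $c \in \Sigma_2(\Delta)$ has vertices $c_0,c_1,c_2$, sides
\[
\cz : c_0 \to c_1 \ , \qquad \co : c_1 \to c_2 \ , \qquad \cl : c_0 \to c_2 \ ,
\]
and a support $|c|$ lying above the supports of the sides.
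Higher simplices are defined in the same way.
A path is a finite sequence of consecutive 1--simplices.

\paragraph{The fundamental groupoid.}
This is the groupoid with objects the elements of $\Delta$, generators $[\omega o] : o \to \omega$ for $o \leq \omega$, and relations $[\xi\omega][\omega o] = [\xi o]$.
Its group of arrows $a \to a$ is $\pi_1^a(\Delta)$.
For $b \in \Sigma_1(\Delta)$ put
\[
[b] \, := \, [\xi \, \bo]^{-1} \, [\xi \, \bl] \ ,
\]
which is the same arrow for all $\xi \geq |b|$.
Every arrow is a product of arrows $[b]$.
Taking $\xi = |c|$ gives
\begin{equation}
\label{eq.flat}
[\co] \, [\cz] \, = \, [\cl] \ , \qquad c \in \Sigma_2(\Delta) \ .
\end{equation}

\paragraph{Cocycles.}
A normal subgroup $G$ of a group $N$ defines a 2--group (crossed module) ${}^2G = (G \to N)$, with $N$ acting by conjugation.
These are the only 2--groups we need.
A \emph{cocycle} $q = (u,g) \in \check Z^2(\Delta,{}^2G)$ is a map $u : \Sigma_1(\Delta) \to N$ such that
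\begin{equation}
\label{eq.cocycle}
g_c \, := \, u_\co \, u_\cz \, u_\cl^{-1} \, \in G \ , \qquad c \in \Sigma_2(\Delta) \ .
\end{equation}
It is a \emph{twisted connection} if $u_{\bar b} = u_b^{-1}$ for all $b$.
Two cocycles are \emph{cohomologous} if there are $v_o \in N$ and $h_b \in G$ with
\begin{equation}
\label{eq.cohom}
u'_b \, = \, h_b \, v_\bo \, u_b \, v_\bl^{-1} \ , \qquad b \in \Sigma_1(\Delta) \ .
\end{equation}
The definitions for a general 2--group \cite[\S 3.1]{Vas19} contain two more identities, both automatic here.
The first is
$g_{\partial_0 d} \, g_{\partial_2 d} = u_{32} \, g_{\partial_3 d} \, u_{32}^{-1} \, g_{\partial_1 d}$
for a 3--simplex $d$, where $u_{ji}$ is the value of $u$ on the edge from vertex $i$ to vertex $j$.
Both sides equal $u_{32}u_{21}u_{10}u_{30}^{-1}$.
The second expresses $g'$ in terms of $g$, and is obtained by substituting (\ref{eq.cohom}) in (\ref{eq.cocycle}).

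\subsection{Hilbert gerbes}
\label{sec.A2}

Let $G$ be compact and $q$ a twisted connection.
A \emph{$q$-Hilbert gerbe} $\check\mK$ consists of continuous unitary representations $\pi_o$ of $G$ on finite-dimensional Hilbert spaces $K_o$, $o \in \Delta$,
and of unitaries $U_b : K_\bl \to K_\bo$, such that $U_b = U_{|b| \bo}^* \, U_{|b| \bl}$ and
\begin{equation}
\label{eq.gerbe}
\pi_{c_2}(g_c) \, U_\cl \, = \, U_\co \, U_\cz \ , \qquad
U_b \, \pi_\bl(k) \, = \, \pi_\bo(u_b k u_b^{-1}) \, U_b
\end{equation}
for all $c \in \Sigma_2(\Delta)$, $b \in \Sigma_1(\Delta)$ and $k \in G$.
An arrow $\check\mK \to \check\mK'$ is a family of $G$-intertwiners $\eta_o : K_o \to K'_o$ with $\eta_\bo U_b = U'_b \, \eta_\bl$.\footnote{These are the untwisted morphisms of \cite{Vas19}, which form vector spaces and are the ones produced by the embedding constructed there.}
Tensor products, flips and adjoints are taken fibrewise.

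Fix $a \in \Delta$ and a path from $a$ to each $o$, and let $W_o : K_a \to K_o$ be the product of the $U_b$ along that path.
The gerbe is \emph{associated to $q$} if $\pi_a$ extends to a unitary representation of $N$, and the transition maps $W_\bo^* U_b W_\bl$ are cohomologous to $\pi_a(u_b)$.
The coefficients in this last condition are $\pi_a(G)$ and its normalizer in the unitary group of $K_a$.
The gerbes associated to $q$ form a full subcategory, denoted by $\Hilb_q(\Delta)$.

\subsection{DR-categories and presheaves}
\label{sec.A3}

\paragraph{Fibre functors.}
A \emph{DR-category} is a small strict symmetric tensor $C^*$-category with $(\iota,\iota) = \bC$ for the unit object $\iota$,
which has conjugates in the sense of \cite{DR89} after completion under direct sums and subobjects.
Let $\Hilb$ be the category of finite-dimensional Hilbert spaces.
Tensor functors into $\Hilb$ or $\Hilb_q(\Delta)$ preserve products and the unit up to coherent unitaries.

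A \emph{fibre functor} is a symmetric tensor $*$-functor $H$ into $\Hilb$.
We write $U_\otimes(H,H')$ for the set of unitary tensor natural transformations $w = \{ w^\rho : H(\rho) \to H'(\rho) \}$.
The group $U_\otimes(H) := U_\otimes(H,H)$ is closed in the product of the unitary groups of the spaces $H(\rho)$, so it is compact.

We use the following results \cite[Theorems 6.1 and 6.9]{DR89}, which are also proved in \cite[Appendix B]{HM06}.
Let $C$ be a DR-category.
\begin{itemize}
\item[(DR1)] $C$ has a fibre functor.
\item[(DR2)] $U_\otimes(H,H') \neq \emptyset$ for any two fibre functors $H,H'$ on $C$.
\item[(DR3)] A fibre functor $H$ maps each space of arrows $(\rho,\sigma)$ bijectively onto the space of operators $H(\rho) \to H(\sigma)$ that intertwine $U_\otimes(H)$.
\end{itemize}
These are usually stated for categories with direct sums and subobjects, but fibre functors and their transformations extend to the completion.
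Faithfulness need not be assumed, since $H$ preserves the trace of $t^*t$, a non-zero scalar when $t \neq 0$.

\paragraph{Presheaves.}
A \emph{DR-presheaf} $\mS = (S,r)^\Delta$ consists of DR-categories $S_o$ and strict symmetric tensor $*$-functors $r_{o\omega} : S_\omega \to S_o$, $o \leq \omega$,
with $r_{oo} = id$ and $r_{o\omega} \circ r_{\omega\xi} = r_{o\xi}$.
Its \emph{category of sections} $\wt\mS$ has as objects the families $\{\varrho_o\}$ of objects with $r_{o\omega}(\varrho_\omega) = \varrho_o$, and as arrows the families of arrows satisfying the same condition.
It is a symmetric tensor $*$-category under pointwise operations.

If all the $r_{o\omega}$ are isomorphisms, $\mS$ is a \emph{presheaf bundle}.
In that case $[\omega o] \mapsto r_{o\omega}^{-1}$ extends to a functor $x \mapsto r_x$ on the fundamental groupoid.
The \emph{holonomy group} is $\Hol_a\mS := \{ r_\gamma : \gamma \in \pi_1^a(\Delta) \}$.

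An \emph{embedding} is a symmetric tensor $*$-functor that is injective on objects and bijective on each space of arrows.

\section{Duality}
\label{sec.D}

Throughout this section $\mS$ is an arbitrary DR-presheaf, $a \in \Delta$ is fixed, and $\Pi := \pi_1^a(\Delta)$.

\subsection{Sections over the universal cover}
\label{sec.D1}

Let $\wt\Delta$ be the set of arrows $x$ of the fundamental groupoid that start at $a$, and let $e(x) \in \Delta$ be the endpoint of $x$.
We order $\wt\Delta$ by setting $x \leq [\omega o] x$ whenever $e(x) = o \leq \omega$.
This poset is connected, because every $x$ is a word in the generators and their inverses.
The group $\Pi$ acts by $x \mapsto x\gamma$, preserving the order, and its orbits are the fibres of $e$.

Let $T$ be the category of sections of the presheaf $x \mapsto S_{e(x)}$ over $\wt\Delta$, and let $\ev_x : T \to S_{e(x)}$ be evaluation at $x$.
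The group $\Pi$ acts on $T$ by strict symmetric tensor $*$-automorphisms, namely $(\gamma\rho)_x := \rho_{x\gamma}$ and $(\gamma t)_x := t_{x\gamma}$.
Thus
\begin{equation}
\label{eq.ev}
\ev_x \, = \, r_{e(x) e(y)} \circ \ev_y \quad (x \leq y) \ , \qquad
\ev_x \circ \gamma \, = \, \ev_{x\gamma} \ .
\end{equation}
A family is $\Pi$-fixed exactly when it depends only on $e(x)$.
So $\wt\mS$ is the subcategory of $\Pi$-fixed objects and arrows of $T$.

We call a functor $T \to \Hilb$ \emph{local} if it has the form $H \circ \ev_x$, with $H$ a fibre functor on $S_{e(x)}$.
Local functors exist by (DR1).
The category $T$ may lack conjugates (Example \ref{ex.conj}), but its local functors still satisfy (DR2) and (DR3).

\begin{lem}
\label{lem.local}
Let $F$ be a local functor.
\begin{itemize}
\item[$(i)$] $U_\otimes(F,F') \neq \emptyset$ for every local functor $F'$.
\item[$(ii)$] $F$ maps each space of arrows $(\rho,\sigma)$ of $T$ bijectively onto the space of operators $F(\rho) \to F(\sigma)$ that intertwine $U_\otimes(F)$.
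\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Two functors local at the same point are isomorphic by (DR2).
If $x \leq y$ and $r := r_{e(x)e(y)}$, then
\begin{equation}
\label{eq.shared}
H \circ \ev_x \, = \, (H \circ r) \circ \ev_y \ ,
\end{equation}
so a functor local at $x$ is also local at $y$.
Since $\wt\Delta$ is connected, the claim follows.

$(ii)$ Each $F(t)$ is an intertwiner by naturality.
If $F(t) = 0$, then every local functor annihilates $t$ by $(i)$, so all $t_x$ vanish by (DR3).

Now let $A$ be an intertwiner.
For $F'$ local, the operator $A_{F'} := w^\sigma A \, (w^\rho)^*$ does not depend on $w \in U_\otimes(F,F')$.
Hence
\begin{equation}
\label{eq.A}
z^\sigma A_{F'} \, = \, A_{F''} \, z^\rho
\qquad \text{for all local } F',F'' \text{ and all } z \in U_\otimes(F',F'') \ .
\end{equation}
Fix $x$ and a fibre functor $H$ on $S_{e(x)}$.
Taking $z$ induced by $U_\otimes(H)$ and using (DR3), we get $A_{H \circ \ev_x} = H(t_x)$ for a unique $t_x \in (\rho_x,\sigma_x)$.
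Taking $z$ induced by $U_\otimes(H,H')$ shows that $t_x$ does not depend on $H$.
For $x \leq y$, equation (\ref{eq.shared}) now gives $H(t_x) = H(r(t_y))$, that is, $t_x = r(t_y)$.
So $t = \{t_x\}$ is an arrow of $T$, and $F(t) = A_F = A$.
\end{proof}

\subsection{The embedding theorem}
\label{sec.D2}

\paragraph{The 2--group.}
Choose a local functor $F$, and let $Q$ be the image of $\Pi$ in the automorphism group of $T$.
Let $N$ be the set of pairs $n = (f_n,\{n^\rho\})$ with $f_n \in Q$ and $\{n^\rho\} \in U_\otimes(F,F \circ f_n)$.
It is a group under
\[
f_{nm} \, := \, f_n \circ f_m \ , \qquad (nm)^\rho \, := \, n^{f_m\rho} \, m^\rho \ .
\]
We say that $n$ \emph{lies over} $\gamma \in \Pi$ if $\gamma$ acts on $T$ as $f_n$.
By (\ref{eq.ev}) each $F \circ \gamma$ is local, so by Lemma \ref{lem.local}$(i)$ some element of $N$ lies over each $\gamma$.
We thus have an exact sequence
\[
1 \to G \to N \to Q \to 1 \ , \qquad G := U_\otimes(F) \ ,
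\]
with $G$ compact, and we put ${}^2G := (G \to N)$.

\paragraph{The cocycle.}
Choose an arrow $s_o : a \to o$ for each $o \in \Delta$, and set
\[
\lambda_b \, := \, s_\bo^{-1} \, [b] \, s_\bl \, \in \Pi \ .
\]
For $o \leq \omega$ choose $u_{\omega o} \in N$ over $\lambda_{\omega o}$, with $u_{oo} = 1$, and define
\begin{equation}
\label{eq.u}
u_b \, := \, u_{|b| \bo}^{-1} \, u_{|b| \bl} \ , \qquad b \in \Sigma_1(\Delta) \ .
\end{equation}
Then $u_b$ lies over $\lambda_b$, and $u_{\bar b} = u_b^{-1}$.
By (\ref{eq.flat}) the element $g_c$ in (\ref{eq.cocycle}) lies over $1$, so it belongs to $G$.
Hence $q := (u,g)$ is a twisted connection.

\begin{thm}[Vasselli's embedding theorem]
\label{thm.main}
For every DR-presheaf $\mS$, the 2--group ${}^2G$ and the cocycle $q \in \check Z^2(\Delta,{}^2G)$ have the following properties.
\begin{itemize}
\item[$(i)$] There is an embedding $\wt\mS \to \Hilb_q(\Delta)$.
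\item[$(ii)$] Up to isomorphism of ${}^2G$ and cohomology of $q$, they are independent of all choices and depend only on the isomorphism class of $\mS$.
\item[$(iii)$] If $\mS$ is a presheaf bundle, then $G$ is the Doplicher-Roberts group of $S_a$, $N/G = \Hol_a\mS$, and $({}^2G,q)$ is equivalent to the pair defined in \cite[\S 5.2]{Vas19}.
\end{itemize}
\end{thm}

\begin{proof}
The \textbf{first step} defines the functor.
A section $\varrho$ is fixed by $Q$, so $\pi^\varrho(n) := n^\varrho$ is a unitary representation of $N$ on $F(\varrho)$, continuous on $G$.
Define $\check\mK^\varrho$ by
\[
K_o \, := \, F(\varrho) \ , \qquad \pi_o \, := \, \pi^\varrho|_G \ , \qquad U_b \, := \, \pi^\varrho(u_b) \ .
\]
The gerbe relations are the images under $\pi^\varrho$ of (\ref{eq.u}), of (\ref{eq.cocycle}), and of the identity $u_b k = (u_b k u_b^{-1}) u_b$.
Each $W_o$ lies in $\pi^\varrho(N)$, so it normalizes $\pi^\varrho(G)$.
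The transition maps $W_\bo^* \, \pi^\varrho(u_b) \, W_\bl$ are therefore cohomologous to $\pi^\varrho(u_b)$, and $\check\mK^\varrho$ is associated to $q$.

Let $\varrho,\varsigma$ be sections and $t : \varrho \to \varsigma$ any arrow of $T$.
Naturality of $n \in N$ reads
\begin{equation}
\label{eq.nat}
\pi^\varsigma(n) \, F(t) \, = \, F(f_n t) \, \pi^\varrho(n) \ .
\end{equation}
If $t$ belongs to $\wt\mS$ then $f_n t = t$, so the constant family $\eta_o := F(t)$ is an arrow $\check\mK^\varrho \to \check\mK^\varsigma$.
Each $n$ is a tensor transformation, so the structure unitaries $F(\varrho) \otimes F(\varsigma) \to F(\varrho\varsigma)$ and $\bC \to F(\iota)$ also intertwine $N$.
We obtain a symmetric tensor $*$-functor $\wt\mS \to \Hilb_q(\Delta)$, faithful because $F$ is.
Replacing each $F(\varrho)$ by its copy $\{\varrho\} \times F(\varrho)$ makes it injective on objects.

The \textbf{second step} shows that the functor is full.
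Let $\eta : \check\mK^\varrho \to \check\mK^\varsigma$ be an arrow.
By Lemma \ref{lem.local}$(ii)$, each $\eta_o$ equals $F(t^o)$ for a unique arrow $t^o : \varrho \to \varsigma$ of $T$.
By (\ref{eq.nat}), the condition $\eta_\bo \, \pi^\varrho(u_b) = \pi^\varsigma(u_b) \, \eta_\bl$ says that $t^\bo = \lambda_b \, t^\bl$.
Multiplying along a path, we get
\[
t^\omega \, = \, (s_\omega^{-1} \, x \, s_o) \, t^o
\]
for all $o,\omega \in \Delta$ and every arrow $x : o \to \omega$ of the fundamental groupoid.
As $x$ varies, $s_\omega^{-1} x s_o$ runs through all of $\Pi$.
So the $t^o$ are all equal to one $\Pi$-fixed arrow, that is, to an arrow of $\wt\mS$.
This proves $(i)$.

The \textbf{third step} is uniqueness.
The choices made are $F$, the families $s$ and $u$, and the point $a$.

Let $F'$ be another local functor, and take $w \in U_\otimes(F,F')$ from Lemma \ref{lem.local}$(i)$.
The map $n^\rho \mapsto w^{f_n\rho} \, n^\rho \, (w^\rho)^*$ is an isomorphism $N \to N'$ that leaves $f_n$ unchanged and restricts to a homeomorphism $G \to G'$.
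So we may keep $F$ fixed.

Any other family $s'$ has the form $s'_o = s_o \gamma_o^{-1}$ with $\gamma_o \in \Pi$, and then $\lambda'_b = \gamma_\bo \lambda_b \gamma_\bl^{-1}$.
Choose $v_o \in N$ over $\gamma_o$.
For arbitrary elements $u'_b$ over $\lambda'_b$, the element
\begin{equation}
\label{eq.h}
h_b \, := \, u'_b \, \big( v_\bo \, u_b \, v_\bl^{-1} \big)^{-1}
\end{equation}
lies over $1$, so it belongs to $G$.
This is (\ref{eq.cohom}).

For another base point $a'$, choose an arrow $\delta : a' \to a$.
The substitutions $x \mapsto x\delta$ and $\gamma \mapsto \delta^{-1}\gamma\delta$ carry $\wt\Delta$, $\Pi$, $s$ and $\lambda$ to corresponding data at $a'$, and only relabel the components of $T$.
Likewise, an isomorphism of DR-presheaves identifies the categories $T$, their $\Pi$-actions and their local functors.
This proves $(ii)$.

The \textbf{last step} concerns presheaf bundles.
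Here the objects and arrows of $T$ are exactly the families $\rho_x = r_x(\rho_1)$ and $t_x = r_x(t_1)$, where $1$ is the identity arrow at $a$.
So $\ev_1 : T \to S_a$ is an isomorphism, and it turns the action of $\gamma$ into $r_\gamma$.
With $F = H \circ \ev_1$ we find $Q = \Hol_a\mS$ and $G = U_\otimes(H)$, and $N$ consists of the elements of $U_\otimes(H,H \circ f)$ for $f \in \Hol_a\mS$.
This is the 2--group of \cite[\S 5.2]{Vas19}.
The cocycle defined there lies over $\lambda_b$, when $s_o$ is the class of the path from $a$ to $o$ chosen there.
By (\ref{eq.h}) it is cohomologous to $q$, which proves $(iii)$.
\end{proof}

Applying $\ad$ to (\ref{eq.cohom}) shows that the dual group gerbe, with fibres $G$ and structure maps $\ad \, u_b$, is determined as well, up to the isomorphism given by $\ad \, v_o$ and $\ad \, h_b$.
We close with two comments on the statement of the theorem.

\begin{rem}[The meaning of uniqueness]
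\label{rem.unique}
Property $(i)$ alone does not determine the pair $({}^2G,q)$.
Let $\mS$ be the constant presheaf whose fibre is a small strict model of $\Hilb$.
Taking trivial representations and $U_b = 1$ embeds $\wt\mS$ in $\Hilb_q(\Delta)$ for \emph{every} ${}^2G$ and every twisted connection $q$.
The uniqueness in \cite[Theorem 5.3]{Vas19} must therefore be read as in $(ii)$, and this is what the final step of the proof there establishes.
The converse question, whether the pair determines a presheaf bundle, is the subject of a separate statement \cite[Theorem 5.4]{Vas19} and is not treated here.
\end{rem}

In \cite{Vas19} a general presheaf is assigned the pair of an auxiliary presheaf bundle with the same sections.
When that bundle is a DR-presheaf, $(iii)$ applied to it gives back that pair.
The following example shows that it need not be one, which is why we have worked with $\mS$ itself.

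\begin{ex}[Sections without conjugates]
\label{ex.conj}
Let $\Delta = \{ o,\omega_1,\omega_2 \}$ with $o \leq \omega_1,\omega_2$.
The objects of $S_o$ are the words in a letter $\alpha$ of charge $1$ and two letters $\beta_1,\beta_2$ of charge $-1$.
The space of arrows between two words is $\bC$ if their total charges agree, and $0$ otherwise.
The tensor product is concatenation on objects and multiplication on arrows, and the symmetry is $1$.
Let $S_{\omega_i}$ be the full subcategory of words in $\alpha$ and $\beta_i$, and let the restrictions be the inclusions.

Every fibre is a DR-category.
The sections, however, are the words $\alpha^k$ with $k \geq 0$, so $\alpha$ has no conjugate in $T = \wt\mS$ or in its completion.
Since $\Pi$ is trivial, a presheaf bundle with the same sections has fibres isomorphic to $\wt\mS$, and so is not a DR-presheaf.
Theorem \ref{thm.main} still applies, with $G = N = {\mathbb U}(1)$.
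\end{ex}

\end{document}
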